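# Hölder regularity of the dimension function of the Markov and Lagrange spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d(t)$ be the Hausdorff dimension of the part of the Lagrange (or Markov) spectrum below $t$. Moreira proved that $d$ is continuous and is not Hölder at $3$. We prove that $d$ is locally Hölder at every other point, which answers a question of Matheus, Moreira, Pollicott and Vytnova. We also show that for almost every $y\in(0,1)$, the pointwise Hölder exponent of $d$ at the point where it takes the value $y$ is exactly $y$.

## 1. Introduction

For $\theta=(a_n)\in\{1,2,\dots\}^{\mathbb Z}$ put
$$\lambda_n(\theta)=[0;a_{n-1},a_{n-2},\dots]+a_n+[0;a_{n+1},a_{n+2},\dots].$$
The Markov spectrum $\mathbf M$ is the set of finite values of $\sup_n\lambda_n$. The Lagrange spectrum $\mathbf L$ is the set of finite values of $\limsup_{n\to\infty}\lambda_n$. Define
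$$d(t)=\dim_H\big(\mathbf L\cap(-\infty,t)\big),\qquad D(t)=\dim_H\{\alpha:\ \liminf_{q\to\infty} q\|q\alpha\|\ge 1/t\}.$$

### Previous results

Moreira [Mo] proved the following.

- The function $D$ is continuous and $d=\min(1,2D)$.
- The number $d(t)$ is also the Hausdorff dimension and the upper box dimension of $\mathbf M\cap(-\infty,t)$.
- One has $D(t)>0$ exactly when $t>3$, and $D(\sqrt{12})>1/2$.
- The function $d$ is not Hölder at $3$.

He also gave a modulus of continuity, which is much weaker than Hölder. Erazo, Gutiérrez-Romo, Moreira and Romaña [EGMR] determined the behaviour at the point $3$. In particular, $d(3+\varepsilon)\sim 2\log|\log\varepsilon|/|\log\varepsilon|$. Matheus, Moreira, Pollicott and Vytnova [MMPV, §5.1] list the behaviour at other points among their open questions: "it is not clear what should be expected about its local Hölder continuity properties at non-isolated points of $L$."

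Hölder estimates are known for one-dimensional analogues, namely interval maps with holes [CT, BR] and core entropy of polynomials [HS, Ke]. There the constraints come from the orbits of finitely many points. Here the constraint $\lambda_n\le t$ couples the whole past to the whole future, so those results do not apply.

### New results

**Theorem A.** The functions $D$ and $d$ are Hölder continuous on every compact subset of $(3,\infty)$. Thus $3$ is the only point at which $d$ is not locally Hölder.

The *pointwise Hölder exponent* of $f$ at $t$ is $\liminf_{t'\to t}\log|f(t')-f(t)|/\log|t'-t|$.

**Theorem B.** There is a set $E\subset(3,4)$, with no accumulation point except possibly $3$, with the following property. For every compact $I\subset(3,\infty)\setminus E$ there are $C,A$ such that
$$0\le D(t)-D(t-\varepsilon)\le C|\log\varepsilon|^A\,\varepsilon^{D(t)}\qquad(t\in I,\ 0<\varepsilon<\tfrac12).$$
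The exponent is sharp: at every integer $N\ge4$, the pointwise Hölder exponent of $D$ equals $D(N)$.

**Theorem C.** Let $\nu$ be the measure with distribution function $D$. For $\nu$-almost every $t$,
$$\lim_{\varepsilon\to0}\frac{\log\big(D(t+\varepsilon)-D(t-\varepsilon)\big)}{\log\varepsilon}=d(t).$$
In particular, for Lebesgue-almost every $y\in(0,1)$, the pointwise Hölder exponent of $d$ at the point $d^{-1}(y)$ equals $y$.

We do not decide whether $E$ is empty, and we do not compute the exponent at every individual point.

### Method

We use the scheme that Haßler and Schleicher developed for core entropy [HS, Lemmas 5.4 and 6.1, Theorem 6.2]. A horseshoe argument counts the words of the smaller system with a uniform constant. A word of the larger system is then cut into words of the smaller one, separated by long forced blocks, and the resulting series is summed.

In our setting the separating blocks are not forced, and there may be exponentially many of them. However, the left half of each block determines its right half up to boundedly many choices. Lemma 3 shows that this saving survives arbitrary overlaps. This produces the finite set of states that the horseshoe argument needs.

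## 2. Counting lemmas

### 2.1. Notation

Fix an integer $T$ larger than all parameters under consideration. Words are over $\mathcal A=\{1,\dots,T\}$ and may be empty. We write $w^*$ for the reversal of $w$ and $q(w)$ for the denominator of $[0;w]$. Put $\varphi_w(\xi)=[0;w_1,\dots,w_n+\xi]$. The *size* of $w$ is $\ell(w)=2\log q(w)$. The classical identities $q(w^*)=q(w)$ and
$$q(uv)=q(u)q(v)\big(1+[0;u^*][0;v]\big),\qquad |\varphi_w'(\xi)|^{-1/2}=q(w)\big(1+[0;w^*]\xi\big)\tag{1}$$
give
$$\ell(u)+\ell(v)\le\ell(uv)\le\ell(u)+\ell(v)+\log4.$$
The cylinder $\varphi_w([0,1])$ has length between $e^{-\ell(w)}/4$ and $e^{-\ell(w)}$. Appending one letter raises the size by at most $\kappa=2\log(T+1)$. Appending two letters raises it by at least $\log4>1$. A word is *$r$-stopped* if it has size at least $r$ and no proper prefix does.

For a set of words $\mathcal W$ put
$$Z(\mathcal W,s)=\sum_{w\in\mathcal W}e^{-s\ell(w)}.$$
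Then $Z(\mathcal W\mathcal W',s)\le Z(\mathcal W,s)Z(\mathcal W',s)$.

Let $\Sigma_t=\{\theta:\sup_n\lambda_n(\theta)\le t\}$, and let $\mathcal L_t$ be its set of finite factors. By [Mo, §§4–5], $D(t)$ is the exponential growth rate in $r$ of the number of $r$-stopped words in $\mathcal L_t$. Equivalently, it is the abscissa of convergence of $Z(\mathcal L_t,s)$.

**Lemma 1.** For $t>3$ we have $Z(\mathcal L_t,D(t))=\infty$, and $Z(\mathcal L_t,s)\ge 1/(\kappa(s-D(t)))$ for $s>D(t)$.

*Proof.* The sum $Z_n(s)$ over words with $n$ letters is submultiplicative in $n$. If $Z_n(D(t))<1$, the same holds for some $s<D(t)$, and then $Z(\mathcal L_t,s)<\infty$. This is impossible. So $Z_n(D(t))\ge1$, and $Z_n(s)\ge e^{-(s-D(t))\kappa n}$. ∎

### 2.2. The horseshoe bound

Given $L\ge2$, a *state* is a word $x=x^-x^+$ with $x^\pm\in\mathcal A^L$. A *$\tau$-passage* from $x$ to $y$ is a word $g$ such that:

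- $x^-gy^+$ begins with $x$ and ends with $y$;
- at every occurrence of $x^-gy^+$ in any sequence of $\mathcal A^{\mathbb Z}$, we have $\lambda_n\le\tau$ at all positions $n$ of $g$.

Passages from $x$ to $y$ and from $y$ to $z$ concatenate to a passage from $x$ to $z$. A passage from $x$ to $x$ is a *loop* at $x$. The periodic repetition of a nonempty $\tau$-loop lies in $\Sigma_\tau$, so $\tau$-loops belong to $\mathcal L_\tau$.

**Lemma 2.** Let $\tau\ge3$ and let $\Omega$ be the set of $\tau$-loops at a state. Then $\Omega$ has at most $2e^{D(\tau)(j+3)}$ elements with size in $[j,j+1)$. Hence $Z(\Omega,s)\le C/(s-D(\tau))$ for $D(\tau)<s\le2$, with $C$ absolute.

*Proof.* A word has at most two prefixes with size in $[j,j+1)$. So at least half of the loops in question form a prefix-free set $B$. The $(\#B)^k$ products of $k$ elements of $B$ are distinct words of $\mathcal L_\tau$ of size at most $k(j+3)$. Let $k\to\infty$. ∎

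### 2.3. Clusters

Fix $t_0>3$ and $T>t_0+2$. By continuity of $D$, we can choose a compact interval $J\subset(3,T-1)$ with $t_0$ in its interior, and numbers $s_0,\sigma$, such that
$$\sigma/2<s_0<D(t)<\sigma\le2\qquad(t\in J).$$
If $t_0\ge4$, we also arrange that $s_0>1/2$ and $\min J>4-1/(T+2)$. Positive constants $C,c$ may depend on these choices. They are uniform in $t\in J$ and $s\in[s_0,2]$.

Let $r\ge1$ be an integer. A word $uav$ with $a\in\mathcal A$ is *$t$-critical of radius $r$* if $u^*$ and $v$ are $r$-stopped and
$$\big|[0;u^*]+a+[0;v]-t\big|\le16e^{-r}.$$
We call $v$ its *right arm*. Distinct rationals with denominators at most $e^{(r+\kappa)/2}$ are $e^{-r-\kappa}$-separated, and each has at most two expansions. Therefore
$$\text{given } t,r,u,a,\text{ there are at most } C \text{ possible right arms.}\tag{2}$$

Given an integer $r_0$, a *cluster* is a word of $\mathcal L_t$ that is covered by occurrences, inside it, of $t$-critical words of radii greater than $r_0$. Let $\mathcal C_t$ be the set of clusters, including the empty word.

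**Lemma 3.** If $r_0$ is large enough, then $Z(\mathcal C_t,s_0)\le2$ for all $t\in J$.

*Proof.* The constants in this proof do not depend on $r_0$. Let $w$ be a nonempty cluster. Give position $j$ the mass $\ell(w_1\cdots w_j)-\ell(w_1\cdots w_{j-1})$. The total mass is $\ell(w)$. An interval $I$ occupied by a word $z$ has mass $m(I)\in[\ell(z),\ell(z)+\log4]$.

Let $F$ be the union of the right arms of the covering occurrences. It contains the last position. Choose a minimal family of these arms with union $F$, and order it from left to right as $V_1,\dots,V_k$, with radii $r_1,\dots,r_k$. Each position lies in at most two of the $V_j$, so $\sum r_j\le2\ell(w)$.

A position outside $F$ lies in the part $ua$ of an occurrence whose right arm is contained in some component $I$ of $F$. This part has mass at most $m(I)+C$. So the position lies in a stretch of mass at most $m(I)+C$ immediately to the left of $I$. There are at most $k$ components, so $m(F^c)\le m(F)+Ck$.

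Write $w=z_1v_1'\cdots z_kv_k'$, where $v_j'$ occupies $V_j\setminus V_{j-1}$ (with $V_0=\emptyset$) and the $z_j\in\mathcal L_t$ fill $F^c$. We have shown that $\sum\ell(z_j)\le\ell(w)/2+Ck$. With $\eta=(s_0-\sigma/2)/2$ this gives
$$e^{-s_0\ell(w)}\le\prod_{j=1}^k Ce^{-\sigma\ell(z_j)}e^{-\eta r_j}.$$

Suppose $r_j$ and the prefix of $w$ ending with $z_j$ are known. The part $ua$ of the $j$th occurrence lies in this prefix, and there are at most $Cr_j^2$ possibilities for its two endpoints. By (2), there are at most $Cr_j^2$ possibilities for $v_j'$. Hence
$$Z(\mathcal C_t,s_0)\le\sum_{k\ge0}\Big(C\,Z(\mathcal L_{\max J},\sigma)\sum_{r>r_0}r^2e^{-\eta r}\Big)^k,$$
which is at most $2$ for large $r_0$. ∎

Fix such an $r_0$. Fix $L\ge2$ so that every word with $L$ letters has size at least $r_0+1$. Let $M=T^{2L}$ be the number of states.

## 3. Decomposition of words

Let $t\in J$, and let $R>r_0$ be an integer or $\infty$. Put $\varepsilon=e^{-R}$. Take $w\in\mathcal L_t$ and realize it at the positions $[1,|w|]$ of some $\theta=(a_n)\in\Sigma_t$.

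The *window* $W_n(r)$ is the interval occupied by the factor $ua_nv$ of $\theta$ around $n$ for which $u^*$ and $v$ are $r$-stopped. Put $\lambda_n^{(r)}=[0;u^*]+a_n+[0;v]$. If $\theta'$ agrees with $\theta$ on $W_n(r)$, then $\lambda_n(\theta')$ is within $2e^{-r}$ of both $\lambda_n^{(r)}$ and $\lambda_n(\theta)$. Define
$$\rho_n=\inf\{r\in\mathbb Z,\ r\ge r_0:\ \lambda_n^{(r)}\le t-3e^{-r}\},\qquad r(n)=\min(\rho_n,R).$$
The position $n$ is *bad* if $\rho_n>R$.

If $r_0<r\le r(n)$, then $t-5e^{1-r}<\lambda_n(\theta)\le t$. So $W_n(r)$ carries a $t$-critical word of radius $r$. Let $\mathcal F$ be the family of all such windows contained in $[1,|w|]$.

A *cut* is a position $i\in(L,|w|-L]$ that lies in no member of $\mathcal F$. Its state is $a_{i-L}\cdots a_{i+L-1}$. If $i<i'$ are consecutive cuts, the word $a_i\cdots a_{i'-1}$ is a *step*. A step is *bad* if it contains a bad position, and *good* otherwise. Thus
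$$w=(\text{head})\,e_1\cdots e_k\,(\text{tail}),\tag{3}$$
where the $e_j$ are the steps. If there is no cut, the head is all of $w$.

**Lemma 4.**

1. The head and tail lie in $\mathcal V\mathcal C_t\mathcal V$, where $\mathcal V$ is the set of words with at most $L$ letters. Each step lies in $\mathcal A\mathcal C_t$.
2. Let $i\le n<i'$, where $i,i'$ are consecutive cuts. Then $r(n)<\infty$ and $W_n(r(n))\subset[i-L,i'+L)$. If $r(n)>r_0$, this window lies in $(i,i')$.
3. A good step is a $(t-\varepsilon)$-passage between the states of its two cuts. Every step is a $(t+2\varepsilon)$-passage between them.

*Proof.* (1) Every position of $(L,|w|-L]$ other than a cut lies in a member of $\mathcal F$, and no member contains a cut.

(2) This is clear if $r(n)=r_0$. Otherwise $W_n(r_0+1)\in\mathcal F$, by the choice of $L$. Whenever $W_n(r)\in\mathcal F$, it contains no cut and so lies in $(i,i')$. The window $W_n(r+1)$ has at most two more letters on each side, so it lies in $[1,|w|]$. It therefore belongs to $\mathcal F$ if $r+1\le r(n)$. Induction on $r$ proves the claim.

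(3) Let $\theta'$ agree with $\theta$ on $[i-L,i'+L)$ and apply (2). If $n$ is not bad, then $\lambda_n(\theta')\le t-e^{-\rho_n}\le t-\varepsilon$. If $n$ is bad, then $\lambda_n(\theta')\le\lambda_n(\theta)+2\varepsilon$. ∎

**Lemma 5.** Let $\tau\ge 3$. Let $\mathcal R$ be the set of products $e_1\cdots e_k$, $k\ge0$, in which $e_j\in\mathcal A\mathcal C_t$ is a $\tau$-passage from $x_{j-1}$ to $x_j$, for some states $x_0,\dots,x_k$. If $s\in[s_0,2]$ and $s>D(\tau)$, then
$$Z(\mathcal R,s)\le C(s-D(\tau))^{-M}.$$

*Proof.* Split the product at its last visit to $x_0$, take one further step, and repeat. This writes it as at most $M$ loops separated by single steps. Apply Lemmas 2 and 3. ∎

With $R=\infty$ every step is good. So (3) and Lemma 5 give $Z(\mathcal L_t,s)\le C(s-D(t))^{-M}$. Taking $s=D(t)+1/r$, we obtain the uniform growth bound
$$\sum_{w\in\mathcal L_t,\ \ell(w)\le r}e^{-D(t)\ell(w)}\le Cr^M\qquad(r\ge1,\ t\in J).\tag{4}$$

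Now let $R$ be finite and large. Let $n_t(R)$ be the number of $t$-critical words of radius $R$ in $\mathcal L_t$. By (2) and (4),
$$n_t(R)\le CR^Me^{D(t)R}.\tag{5}$$

**Lemma 6.** The set $\mathcal B$ of all bad steps satisfies $Z(\mathcal B,D(t))\le CR^{2M}n_t(R)e^{-2D(t)R}$.

*Proof.* A bad step has the form $a\,w'zw''$, where $z$ is critical of radius $R$ and $w'zw''$ is a union of critical windows of radii at most $R$. Let $\mathcal S=\{v\in\mathcal L_t:\ell(v)\le3R\}$.

Consider the longest prefix of $w'$ that is a union of these windows. The next position of $w'$, if there is one, lies in a window that extends beyond $w'$. So the rest of $w'$ lies within one window, and $w'\in\mathcal C_t\mathcal S$. Likewise $w''\in\mathcal S\mathcal C_t$. Now use Lemma 3, (4) and $\ell(z)\ge2R$. ∎

## 4. Hölder estimates

### Proof of Theorem A

Let $t\in J$ and $\varepsilon=e^{-R}$, and suppose $\delta=D(t)-D(t-\varepsilon)>0$. Put $B=Z(\mathcal B,D(t))$. Let $G$ be the value of $Z(\cdot,D(t))$ on the set of runs of consecutive good steps. Lemma 5 gives $G\le C\delta^{-M}$. By Lemma 1 and (3),
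$$\infty=Z(\mathcal L_t,D(t))\le C\sum_{k\ge0}G^{k+1}B^k.\tag{6}$$
Hence $GB\ge1$. Lemma 6 and (5) give
$$D(t)-D(t-e^{-R})\le CR^3e^{-D(t)R/M}.$$
Since $D$ is monotone, it is Hölder on $J$. As $t_0>3$ was arbitrary, Theorem A follows. ∎

### Removing the factor $1/M$

Let $E$ be the set of points of $(3,\infty)$ that have no neighbourhood on which, for some $C,A$ and all large $R$,
$$D(t)-D(t-e^{-R})\le CR^A\,n_t(R)\,e^{-2D(t)R}.\tag{7}$$
By (5), the inequality of Theorem B holds on compact subsets of $(3,\infty)\setminus E$. We now show that $E$ has only finitely many points in the interior of $J$.

For states $x,y$, the *threshold* of $(x,y)$ is the infimum of all $\tau$ for which there is a $\tau$-passage from $x$ to $y$. There are at most $M^2$ thresholds. Let $[\tau_1,\tau_2]\subset J$ contain none of them.

Write $x\preceq y$ if there is a $\tau_1$-passage from $x$ to $y$, and fix one such passage for each such pair. This relation is a preorder. The existence of a $\tau_2$-passage from $x$ to $y$ already implies $x\preceq y$.

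Suppose $[t-\varepsilon,t+2\varepsilon]\subset[\tau_1,\tau_2]$. By Lemma 4(3), the states of successive cuts increase in this preorder. So the steps in (3) form at most $M$ segments, separated by single steps, and each segment stays in one equivalence class.

A run of good steps within a class becomes a $(t-\varepsilon)$-loop after appending one of the fixed passages. By Lemma 2, these runs have total weight $G'\le C/\delta$ at the exponent $D(t)$. Therefore
$$\infty=Z(\mathcal L_t,D(t))\le C\Big(\sum_{k\ge0}(G')^{k+1}B^k\Big)^M.$$
Thus $G'B\ge1$, and Lemma 6 gives (7).

So every point of $E$ in the interior of $J$ is a threshold. Hence $E$ has no accumulation point in $(3,\infty)$.

## 5. The range $t\ge4$ and sharpness

Assume $t_0\ge4$. Let $o=1^{2L}$. Let $\Omega_\tau$ be the set of $\tau$-loops at $o$, and let $\mathcal P_\tau$ be the set of all $\tau$-passages. The next lemma is a quantitative form of a branching argument of Moreira and Villamil [MV, §3.2].

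**Lemma 7.** If $\tau\ge4-1/(T+2)$ and $s\in[s_0,2]$, then $Z(\mathcal P_\tau,s)\le CZ(\Omega_\tau,s)$.

*Proof.* Let $N=\lfloor\tau+1/(T+2)\rfloor\ge4$. Every letter of a $\tau$-passage is at most $N$. Call the letters $1,\dots,N-2$ *safe*. Since $[0;a_1,a_2,\dots]<1-1/(T+2)$, a position carrying a safe letter always has $\lambda_n\le\tau$.

Fix a state $x$, and let $\mathcal T_x$ be the tree of prefixes of passages starting at $x$. For $p\in\mathcal T_x$, let $I(p)$ be the set of irrationals $\alpha>1$ with the following property. For every past over $\mathcal A$ ending in $x^-$, continuing with $p$ and then with the digits of $\alpha$ gives $\lambda_n\le\tau$ at all positions of $p$.

Each such $\lambda_n$ is monotone in $\alpha$, so $I(p)$ is an interval of irrationals. If $pz\in\mathcal T_x$, then $I(p)$ contains a number whose expansion starts with $z$.

Call $p$ an *exit* if there is a word $h$ of two safe letters such that $I(p)$ contains all irrationals starting with $h$. If moreover $|p|\ge L$, then $ph1^L$ is a passage from $x$ to $o$.

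Suppose $p$ is not an exit and has at least two children. Let $a<a'$ be the smallest and largest letters that follow $p$. There are two restrictions.

- No safe letter $a''$ lies strictly between $a$ and $a'$. Otherwise $h=(a'',1)$ would make $p$ an exit.
- If $a$ is safe, then $pa$ can only be followed by $1$. Otherwise $h=(a,1)$ would make $p$ an exit.

So the possible *moves* from a non-exit are a single letter, or lie in $\{(a,1),(a+1)\}$, or lie in $\{(N-2,1),(N-1),(N)\}$. Since $q(a,1)=a+1$, the sum of $1/q$ over the moves is at most $1$ in each case.

Consequently, the sum of $1/q$ over words made of $k$ successive moves from a given node is at most $1$. These words have $q\ge2^{(k-1)/2}$, and $2s\ge2s_0>1$. Hence the continuations of a node that meet no exit have $Z(\cdot,s)\le C$. An unfinished last move contributes only one letter.

Split each word of $\mathcal T_x$ having more than $L$ letters at its last exit of length at least $L$, or after $L$ letters if there is none. This gives
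$$Z(\mathcal T_x,s)\le C+C\,Z(\{\text{passages from }x\text{ to }o\},s).$$
Reversal preserves size and maps passages from $x$ to $o$ into $\mathcal T_o$. Apply the inequality again with $x=o$, and use $Z(\Omega_\tau,s)\ge1$. ∎

By Lemmas 7 and 2, we have $G\le C/\delta$ in (6). So (7) holds near $t_0$, and $E\subset(3,4)$.

### End of the proof of Theorem B

Let $t_0=N\ge4$ be an integer, and write $D=D(N)$. Use (3) with $R=\infty$, together with Lemmas 1 and 7. For $D<s\le2$ we get
$$Z(\Omega_N,s)\ge c/(s-D).\tag{8}$$
So for infinitely many $j$ there are at least $ce^{Dj}$ loops with size in $[j,j+1)$. For such a $j$, take a prefix-free set $B_j$ containing at least half of them.

For $g\in B_j$ put $\hat g=1^Lg1^L$ and
$$\Phi(g)=1^L\ a\ \hat g^*\ 2\ (N-1)\ 1\ 1\ \hat g\ a'\ 1^L,\qquad\{a,a'\}=\{1,2\}.$$
Recall the identity $[0;2,\xi]+[0;1,1,\xi]=1$. At the displayed letter $N-1$ it gives
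$$\lambda_n=N+[0;2,\hat g,a,\dots]-[0;2,\hat g,a',\dots].$$
Choose the order of $a,a'$, according to the parity of $|g|$, so that this lies in $(N,N+e^{-j}]$. Every other position carries a letter $1$ or $2$, or lies in one of the loops $g,g^*$. So it has $\lambda_n\le N$. Thus $\Phi(g)$ is an $(N+e^{-j})$-loop at $o$ with exactly one position where $\lambda_n>N$.

The words $\omega_1\Phi(g_1)\cdots\omega_k\Phi(g_k)$, with $\omega_i\in\Omega_N$ and $g_i\in B_j$, lie in $\mathcal L_{N+e^{-j}}$. They are all distinct. Indeed, after padding with $1$'s, the centres of the $\Phi(g_i)$ are the positions where $\lambda_n>N$, and each $g_i$ is then recovered because $B_j$ is prefix-free.

Put $\delta=D(N+e^{-j})-D$. For $s>D+\delta$ the series over these words converges. Since $\ell(\Phi(g))\le2j+C$, this forces $Z(\Omega_N,s)\,e^{Dj}e^{-2sj}\le C$. Use (8) and let $s\downarrow D+\delta$ to get
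$$\delta e^{2\delta j}\ge ce^{-Dj}.$$
Theorem A gives $\delta j\to0$, so $\delta\ge ce^{-Dj}$ for infinitely many $j$. Together with the upper bound, this shows that the exponent at $N$ is $D(N)$. ∎

## 6. Proof of Theorem C

By (7), we must bound $n_t(R)$ for most $t$. This is a problem about the projection $\pi(z,z')=z+z'$. We apply a Marstrand-type average at each scale, in the spirit of [PS, HoS].

Fix $t_0\in(3,\infty)\setminus E$ and $\gamma\in(0,1)$. Write
$$D=D(t_0),\qquad d=d(t_0),\qquad \beta=2D-d+\gamma,\qquad K=\{[0;a_1,a_2,\dots]:(a_n)\in\Sigma_{t_0}\}.$$
We will choose a large integer $b$. Constants $C,c$ do not depend on $b$, while $C_b$ may.

If $I$ is an interval, then $K\cap I$ is covered by boundedly many sets $\varphi_p(K)$ with $e^{-\ell(p)}\le |I|$. Since $K$ has upper box dimension $D$, for $0<\delta\le|I|$,
$$K\cap I\text{ is covered by }C(|I|/\delta)^{D+\gamma/4}\text{ intervals of length }\delta.\tag{9}$$

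A *level-$i$ square* is a half-open $b$-adic square of side $b^{-i}$. Such a square $Q$ is *crowded* if more than $b^\beta$ level-$i$ squares with the same parent meet $K^2$ and have projection meeting $\pi(Q)$. A level-$k$ square is *exceptional* if it meets $K^2$ and more than $\gamma k$ of the squares of levels $1,\dots,k$ containing it are crowded.

**Proposition 8.** For every sufficiently large $b$ there is $\eta>0$ such that there are at most $C_b\,b^{2Dk}e^{-\eta k}$ exceptional squares of level $k$.

### 6.1. Proposition 8 implies Theorem C

Take $b$ with $b^\gamma\ge2$. Consider the non-exceptional level-$k$ squares that meet $K^2$ and whose projection contains a given number. Choose the set of crowded levels, and then descend the tree. There are at most $b^2$ choices at a crowded level and at most $b^\beta$ at any other. So there are at most $2^kb^{(\beta+2\gamma)k}\le b^{(\beta+3\gamma)k}$ such squares.

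Let $t\le t_0$ and $R=\lfloor k\log b\rfloor$. A critical word $uav$ counted by $n_t(R)$ extends to a sequence in $\Sigma_{t_0}$. This gives a point of $K^2$ whose projection is within $18e^{-R}$ of $t-a$. Each level-$k$ square arises in this way from boundedly many words. Hence
$$n_t(R)\le Cb^{(\beta+3\gamma)k}+Cm_k(t),\qquad\sum_{t\in b^{-k}\mathbb Z}m_k(t)\le C_b\,b^{2Dk}e^{-\eta k},$$
where $m_k(t)$ counts the exceptional squares whose projection is within $18e^{-R}$ of $t-\mathcal A$.

Choose $U=(t_0-\eta',t_0)$ on which (7) holds and $D(t)\ge D-\min(\gamma,\eta/(4\log b))$. Apply (7) to the intervals $[t-b^{-k},t]$ with $t\in U\cap b^{-k}\mathbb Z$. The first term above contributes at most $C_bk^Ab^{-(d-6\gamma)k}$ to the $\nu$-measure of each interval. The second contributes at most $C_bk^Ae^{-\eta k/2}$ in total. So the intervals of measure greater than $b^{-(d-7\gamma)k}$ have total measure summable in $k$.

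The grid intervals that have a neighbour of more than $k^2$ times their own measure have total measure at most $2k^{-2}$. By the Borel–Cantelli lemma, for $\nu$-almost every $t\in U$,
$$\liminf_{\varepsilon\to0}\frac{\log\nu([t-\varepsilon,t+\varepsilon])}{\log\varepsilon}\ge d(t_0)-7\gamma\ge d(t)-7\gamma.$$

As $t_0$ varies, the intervals $U$ cover all but countably many points of $(3,\infty)$, because uncovered points $t_0$ have pairwise disjoint intervals. Countably many of the intervals have the same union, and $\nu$ has no atoms. Letting $\gamma\to0$ shows that the liminf is at least $d(t)$ almost everywhere.

For the other inequality, $\Sigma_t$ is locally constant outside the closed set $\mathbf M$, so $\nu$ is supported on $\mathbf M$. Let $\tau$ be rational. The set $\mathbf M\cap(-\infty,\tau)$ has upper box dimension $d(\tau)$. So the dyadic intervals of length $2^{-k}$ that meet it and have measure at most $2^{-(d(\tau)+\gamma)k}$ have total measure summable in $k$. The limsup is therefore at most $d(\tau)+\gamma$ for almost every $t<\tau$. Let $\tau\downarrow t$ and $\gamma\to0$.

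The last assertion of Theorem C follows because $D$ sends $\nu$ to Lebesgue measure and $d=2D$ wherever $d<1$. ∎

### 6.2. A graph and a family of closed paths

Use the decomposition (3) with $t=t_0$ and $R=\infty$. Let $\Gamma$ be the graph whose vertices are the states and whose edges are the steps that occur, each with its initial and final state. By Lemma 3, $\sum_{e}\exp(-s_0\ell(e))<\infty$, the sum being over all edges.

A path in $\Gamma$ is determined by its word and its two end states. Indeed, by Lemma 4(2) and the definition of $\rho_n$, these data determine $\rho_n$ at every position of the word. The first positions of the edges are exactly the positions not covered by the windows $W_n(\rho_n)$ with $\rho_n>r_0$.

Call a strongly connected component of $\Gamma$ *rich* if it has a vertex $\star$ with two distinct first-return paths. Any other component is a single cycle or has no edges. Fix a rich component and such a vertex.

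**Lemma 9.** For each $b$ there is a set $\mathcal H$ of $b$ closed paths at $\star$, all with the same numbers of edges and of letters, with the following property. For every word $p$ and every $\xi\in[0,1]$, the numbers
$$\vartheta_h=-\log|\varphi_{ph}'(\xi)|,\qquad h\in\mathcal H,$$
are $1/b$-separated and lie in an interval of length $4$.

*Proof.* We use the standard cross-ratio argument for non-arithmeticity. Let $f_1,f_2$ be distinct first-return paths. Then $f=f_1f_2$ and $f'=f_2f_1$ are distinct words of the same length. Put $u=v=f^{n+1}$, $u'=f'f^n$, $v'=f^nf'$ and $F=f^m$. Define
$$g_0=(Fu)(vF)(Fu')(v'F),\qquad g_1=(Fu)(v'F)(Fu')(vF).$$

By (1), $|\varphi_{pg_i}'(\xi)|^{-1/2}$ is the product of $q(p)$, the denominators of the four blocks, and five junction factors. As $m\to\infty$, the ratios of the first, third and fifth junction factors for $i=0,1$ tend to $1$, uniformly in $p$ and $\xi$. Therefore, uniformly,
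$$\log\frac{|\varphi_{pg_0}'(\xi)|}{|\varphi_{pg_1}'(\xi)|}\longrightarrow2\log\frac{(1+yx')(1+y'x)}{(1+yx)(1+y'x')}.$$
Here $x=[0;vff\cdots]$ and $y=[0;u^*f^*f^*\cdots]$, and $x',y'$ are defined in the same way from $v',u'$. The numerator minus the denominator equals $(y-y')(x'-x)$. This is nonzero and tends to $0$ as $n\to\infty$.

Choose $n$ and then $m$ large, and exchange $g_0,g_1$ if necessary. By the chain rule, there is $\Delta\in(0,1/b]$ such that replacing $g_0$ by $g_1$ anywhere in a word raises $-\log|\varphi'|$ by an amount in $[\Delta,2\Delta]$. Put $l=\lceil1/(b\Delta)\rceil$ and take $h_j=g_1^{jl}g_0^{(b-j)l}$ for $1\le j\le b$. Consecutive values of $\vartheta_{h_j}$ differ by an amount in $[1/b,4/b]$. ∎

### 6.3. Averaging at one scale

Fix $x'\in K$. All estimates below are uniform in $x'$. A finite or infinite word *hits level $i$* if it has an $(i\log b)$-stopped prefix $w$ such that $\varphi_w([0,1])\times\{x'\}$ meets a crowded level-$i$ square.

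**Lemma 10.** There is $\Lambda_0=\Lambda_0(b)$ with the following property. Let $p$ be a word, let $\xi=[0;\omega]\in K$, and let $i\log b\ge\ell(p)+\Lambda_0$. Then $ph\omega$ hits level $i$ for at most $Cb^{1-\gamma/2}$ elements $h\in\mathcal H$.

*Proof.* Put $x_h=\varphi_{ph}(\xi)$, $\vartheta=\min_h\vartheta_h$ and $\delta=b^{1-i}e^{\vartheta}$. If $ph\omega$ hits level $i$, then the points $(z,z')\in K^2$ with
$$|z-x_h|,\ |z'-x'|\le2b^{1-i},\qquad|z+z'-x_h-x'|\le5b^{-i}$$
meet more than $b^\beta$ level-$i$ squares.

The number $\xi$ is bounded away from $0$ and $1$. So for large $\Lambda_0$ we have $\delta\le1/b$, and each such $z$ lies in the cylinder of $ph$. Then $z=\varphi_{ph}(\zeta)$ with $\zeta\in K$ and $|\zeta-\xi|\le C\delta$. By (1),
$$z-x_h=\pm e^{-\vartheta_h}(\zeta-\xi)(1+O(\delta)),$$
with a sign that does not depend on $h$.

The set
$$Y=\big\{\big((\zeta-\xi)/\delta,\ b^{i-1}(z'-x')\big):\zeta,z'\in K\big\}\cap[-C,C]^2$$
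does not depend on $h$. Consider the grid squares of side $1/b$ that meet $Y$. If $ph\omega$ hits level $i$, then at least $cb^\beta$ of them meet the strip
$$|\pm e^{\vartheta-\vartheta_h}Y_1+Y_2|\le C/b.$$

Group these squares by their distance from the origin, which is about $2^j/b$ with $1\le2^j\le Cb$; the closest squares go in the group $j=0$. By (9), group $j$ has at most $C2^{j(2D+\gamma/2)}$ squares. By Lemma 9, each of them meets at most $Cb2^{-j}$ of the strips. Since $d\le1$ and $d\le2D$, the number of incidences is at most
$$Cb\sum_j2^{j(2D-1+\gamma/2)}\le Cb^{1+2D-d+\gamma/2}.$$
Divide by $cb^\beta$. ∎

### 6.4. Large deviations

Put $\gamma'=\gamma/(2M+1)$.

**Lemma 11.** For large $b$ there is $\eta>0$ such that the following holds for every word $p$ and every $k$. Consider the paths $g$ in the rich component with $\ell(g)\le2k\log b$ for which $pg$ hits at least $\gamma'k$ levels in $(\ell(p)/\log b,\,k]$. Then, summing over these paths,
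$$\sum_g e^{-D\ell(g)}\le C_b\,k\,e^{-\eta k}.$$

*Proof.* **A Gibbs measure.** A summable Hölder potential on a finitely irreducible countable Markov shift has a Gibbs measure [MU, §2.7]. The edge shift of the component is finitely irreducible, because there are finitely many vertices. The potential $D\log|\varphi_{e_1}'([0;e_2e_3\cdots])|$ is Hölder by (1) and summable by Lemma 3. So there are a probability measure $\mu$ on infinite paths and $P\in\mathbb R$ such that
$$\mu[g]\asymp e^{-D\ell(g)-Pn}\qquad\text{for paths }g\text{ with }n\text{ edges}.$$
Given any initial path, the probability of continuing along an admissible path $g$ is then $\asymp\mu[g]$. In particular, the size of the next edge exceeds $r$ with conditional probability at most $Ce^{-(D-s_0)r}$.

Paths in the component extend to loops, so their words lie in $\mathcal L_{t_0}$. Hence infinite paths represent points of $K$. Each word comes from at most $M^2$ paths, so $\sum_ge^{-s\ell(g)}<\infty$ for $s>D$. By Jensen's inequality, the paths with $n$ edges contribute at least $ce^{Pn-C(s-D)n}$ to this sum. So $P\le0$, and $e^{-D\ell(g)}\le C\mu[g]$.

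An infinite path has at most $C_bk$ initial paths of size at most $2k\log b$. So it suffices to show that, for a $\mu$-random path $\omega$, the word $p\omega$ hits $\gamma'k$ of the stated levels with probability at most $C_be^{-\eta k}$.

**Rounds.** Enlarge $\Lambda_0$ so that it exceeds $\log b$ and all $\ell(h)+2$, $h\in\mathcal H$. Let $\Lambda>\Lambda_0$. Read $\omega$ edge by edge, and let $S$ be the size of the word read so far, including $p$. Divide the reading into successive rounds, each with two phases.

1. Wait until the path is at $\star$, and read as many edges as an element of $\mathcal H$ has. Repeat until these edges form some $h\in\mathcal H$. Let $\tilde p$ be the whole word preceding this $h$.
2. Continue until $S\ge\ell(\tilde p)+\Lambda$.

Level $i$ *belongs* to the round in which $S$ first reaches $i\log b$. Whether it is hit is known at the end of that round. Call it *tested* if $\ell(\tilde p)+\Lambda_0\le i\log b\le\ell(\tilde p)+\Lambda$. A round has at most $\Lambda/\log b$ tested levels.

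**Tested levels.** Condition on the path up to the start of a trial in phase 1, and on the success of that trial. The elements of $\mathcal H$ have equal numbers of edges, and their sizes differ by at most $4+\log4$. By the Gibbs property, the joint law of $h$ and the remaining path is at most $C$ times a product measure whose first factor is uniform on $\mathcal H$. By Lemma 10, each tested level is hit with probability at most $Cb^{-\gamma/2}$. Choose $b$ so that this is at most $\gamma'/4$.

**Untested levels.** Their number in a round has an exponential tail, conditionally on earlier rounds, with constants that depend on $b$ but not on $\Lambda$. There are two contributions besides the fixed margin $\Lambda_0$.

In phase 1, success occurs within a bounded number of edges with probability bounded below, and edge sizes have uniform exponential tails. So the size read in phase 1 has an exponential tail.

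In phase 2, $S$ is in any given unit interval after at most two of the edges. So it overshoots $\ell(\tilde p)+\Lambda$ by more than $r$ with probability at most $C\sum_{j\ge0}e^{-(D-s_0)(r+j)}$.

Choose $\Lambda$ so large that the expected number of untested levels in a round is at most $\gamma'\Lambda/(4\log b)$.

**Conclusion.** Let $V_j$ be the number of hit levels belonging to round $j$. Conditionally on earlier rounds, $V_j$ has mean at most $\gamma'\Lambda/(2\log b)$ and a uniformly bounded exponential moment. So for some small $\alpha>0$,
$$\mathbb E\big(e^{\alpha V_j}\mid\text{earlier rounds}\big)\le\exp\Big(\frac{3\alpha\gamma'\Lambda}{4\log b}\Big).$$
Each round raises $S$ by at least $\Lambda$. So the levels in question belong to the first $\lceil k\log b/\Lambda\rceil$ rounds. Markov's inequality bounds the probability by $C_be^{-\alpha\gamma'k/4}$. ∎

### 6.5. Proof of Proposition 8

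Choose $b$ large enough for all of the finitely many rich components. By (4), at most $C_bk^Mb^{Dk}$ rows of level-$k$ squares meet $K^2$. Fix one row and a point $x'\in K$ at its height.

Each exceptional square in this row contains a point $(x,x')$ with $x\in K$. The $(k\log b)$-stopped prefix $w\in\mathcal L_{t_0}$ of $x$ hits more than $\gamma k$ of the levels $1,\dots,k$. Each $w$ arises from at most two squares in the row, so it remains to count these words.

By (3), $w$ is a product of at most $2M+1$ pieces: a head, a tail, paths within strongly connected components, and single edges between components. So $w=pgp'$, where $g$ is a piece and $pg$ hits at least $\gamma'k$ levels in $(\ell(p)/\log b,\,k]$.

For fixed $p$, the possible $g$ have total weight $\sum e^{-D\ell(g)}\le C_bke^{-\eta k}$, for some $\eta>0$. For paths in rich components this is Lemma 11. All other pieces lie in a fixed set with $Z(\cdot,s_0)<\infty$, and they must satisfy $\ell(g)\ge(\gamma'k-1)\log b-2$. Their total weight is therefore at most $C_b\,b^{-(D-s_0)\gamma'k}$.

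Sum over $p$ and $p'$ using (4). Since $\ell(w)\le k\log b+\kappa$, there are at most $C_bk^{2M+1}e^{-\eta k}b^{Dk}$ such words $w$. Multiply by the number of rows and decrease $\eta$. This proves Proposition 8, and with it Theorem C. ∎

## References

[BR] O. F. Bandtlow, H. H. Rugh, *Entropy-continuity for interval maps with holes*, arXiv:1510.06043.

[CT] C. Carminati, G. Tiozzo, *The local Hölder exponent for the dimension of invariant subsets of the circle*, arXiv:1410.5761.

[EGMR] H. Erazo, R. Gutiérrez-Romo, C. G. Moreira, S. Romaña, *Fractal dimensions of the Markov and Lagrange spectra near 3*, J. Eur. Math. Soc. 28 (2026), 3983–4046.

[HS] M. Haßler, D. Schleicher, *Hölder continuity of core entropy for non-recurrent quadratic polynomials*, arXiv:2403.18109.

[HoS] M. Hochman, P. Shmerkin, *Local entropy averages and projections of fractal measures*, Ann. of Math. 175 (2012), 1001–1059.

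[Ke] J. Kewarth, *The local Hölder exponent of core entropy*, arXiv:2611.36712.

[MMPV] C. Matheus, C. G. Moreira, M. Pollicott, P. Vytnova, *Hausdorff dimension of Gauss–Cantor sets and two applications to classical Lagrange and Markov spectra*, Adv. Math. 409 (2022); arXiv:2106.06572.

[Mo] C. G. Moreira, *Geometric properties of the Markov and Lagrange spectra*, Ann. of Math. 188 (2018), 145–170.

[MU] R. D. Mauldin, M. Urbański, *Graph Directed Markov Systems*, Cambridge Tracts in Mathematics 148, Cambridge University Press, 2003.

[MV] C. G. Moreira, C. C. S. Villamil, *Concentration of dimension in extremal points of left-half lines in the Lagrange spectrum*, arXiv:2309.14646.

[PS] Y. Peres, P. Shmerkin, *Resonance between Cantor sets*, Ergodic Theory Dynam. Systems 29 (2009), 201–221.
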